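\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large Additive functionals of strongly mixing Markov chains\\ have the limit laws of i.i.d.\ sums}

\bigskip

Abstract
\end{center}

We prove that every additive functional $S_n$ of a stationary strongly mixing Markov chain has an i.i.d.\ counterpart: there is a random variable $Y$ such that $Ee^{itS_n}-(Ee^{itY})^n\to0$ as $t\to0$, uniformly in $n$. No moments, mixing rate, irreducibility or reversibility are required, and we characterize the chains with this property. For these chains the central limit theorem holds as soon as $S_n/\sqrt n$ is stochastically bounded along a subsequence, and it is equivalent to a martingale-coboundary decomposition. As an application we determine all stationary ergodic Markov chains for which every centered function in $\mathbb L^p$, $2\le p\le\infty$, satisfies the central limit theorem.

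\section{Introduction}

In what follows $(\xi_n)_{n\in\mathbb Z}$ is a stationary and ergodic Markov chain with an arbitrary measurable state space $(S,\mathcal A)$, transition kernel $Q$ and marginal law $\pi$. We write $P_x$ and $E_x$ for the chain started at $x$, and $Qu(x)=E_xu(\xi_1)$. Further, $\pi(u)=\int u\,d\pi$, $\|u\|_p$ is the norm of $\mathbb L^p(\pi)$, and $\mathbb L_0^p(\pi)$ is the subspace of centered functions. The notation $E(Z;G)$ stands for $E(Z1_G)$. Given a measurable real function $f$ on $S\times S$, put
\[
X_k=f(\xi_{k-1},\xi_k),\qquad S_n=\sum_{k=1}^nX_k .
\]
No integrability is imposed unless it is stated. By the central limit theorem (CLT) we mean the convergence in distribution
\begin{equation}
\frac{S_n}{\sqrt n}\Rightarrow N(0,\sigma^2)\quad\text{for some }\sigma^2\ge0. \label{CLT}
\end{equation}

Most of the literature concerns $X_k=h(\xi_k)$ with $h\in\mathbb L_0^2(\pi)$ and follows the martingale method of Gordin (1969). Gordin and Lifshitz (1978) obtained (\ref{CLT}) when $h=g-Qg$ with $g\in\mathbb L^2(\pi)$. Maxwell and Woodroofe (2000) replaced this by a growth condition on $E(S_n|\xi_0)$. Peligrad (2020a), which is our starting point, used the past and the future together. She proved that $E(S_n^2)/n$ converges whenever
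\begin{equation}
\sum_{n\ge1}\frac{E[E(S_n|\xi_0)^2]+E[E(S_n|\xi_n)^2]}{n^2}<\infty. \label{two}
\end{equation}
For a totally ergodic chain, boundedness of $E(S_n^2)/n$ gives a CLT for the randomly centered sums $S_n-E(S_n|\xi_0,\xi_n)$ (Peligrad, 2020b). She asked whether this centering can be dropped under (\ref{two}).

Behind this question is a broader one: when does the size of $S_n$ alone decide its limit behavior? Boundedness of $E(S_n^2)/n$ is known to imply (\ref{CLT}) for reversible chains (Kipnis and Varadhan, 1986) and for chains with a trivial two-sided tail field (Peligrad, 2023). For irreducible chains there is a complete answer.

\begin{theorem}
\label{Chen}Chen (1999, Chapter II). Let the chain be aperiodic and Harris recurrent, and let $X_k=h(\xi_k)$ with $h\in\mathbb L_0^2(\pi)$. Then (\ref{CLT}) holds if and only if $S_n/\sqrt n$ is stochastically bounded.
\end{theorem}

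This theorem rests on regeneration. Doeblin (1938) cut a countable chain into independent excursions, and the splitting of Nummelin (1978) and of Athreya and Ney (1978) carries his method over to Harris chains. Splitting needs a minorization, which is not available when all the measures $Q^n(x,\cdot)$ are singular with respect to $\pi$. This is the typical situation in infinite dimensions and for random walks on group orbits. The spectral method (Nagaev, 1957; Herv\'e and P\`ene, 2010) needs a spectral gap instead. Gap or coupling conditions also enter the stable limit theorems of Jara et al.\ (2009) and El Machkouri et al.\ (2020).

We show that the reduction to independent variables needs neither a minorization nor a spectral gap, and we find the exact condition under which it is possible. Section 2 formulates the problems and Section 3 answers them. Section 4 contains the main arguments, which use four lemmas proved in Section 5.

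\section{Problems}

The chain is strongly mixing in the sense of Rosenblatt (1956) if
\begin{equation}
\lim_{n\to\infty}\sup_{B\in\mathcal A}\|Q^n1_B-\pi(B)\|_1=0. \label{alpha}
\end{equation}
This holds for the chains of Theorem \ref{Chen}, and also for many chains with singular transitions. The classical limit theorems under strong mixing assume either a mixing rate together with moments, or uniform integrability of the normalized sums or of their squares. Theorem \ref{Chen} suggests that the Markov property might replace these assumptions.

\begin{problem}
\label{P1}Does Theorem \ref{Chen} hold for every strongly mixing Markov chain?
\end{problem}

Doeblin's method is not tied to the normal law or to the normalization $\sqrt n$, so one can ask for much more.

\begin{problem}
\label{P2}For which chains does every additive functional have the same limit laws as the partial sums of some i.i.d.\ sequence, under all normalizations tending to infinity and along all subsequences?
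\end{problem}

The last problem concerns a whole space of functions at once. For Harris chains and bounded functions it goes back to Cogburn (1972); see also Chen (1999). Such global CLTs are studied for normal operators by Cuny and Lin (2026). For other recent work on the CLT for Markov chains see Brown et al.\ (2026).

\begin{problem}
\label{P3}Let $2\le p\le\infty$. For which stationary ergodic chains does (\ref{CLT}) hold for every $h\in\mathbb L_0^p(\pi)$?
\end{problem}

\section{Results}

The right hypothesis is the averaged form of (\ref{alpha}),
\begin{equation}
\lim_{n\to\infty}\sup_{B\in\mathcal A}\Big\|\frac1n\sum_{k=0}^{n-1}Q^k1_B-\pi(B)\Big\|_1=0. \label{C}
\end{equation}
This is the Markov case of a condition of Cogburn (1960). He called it uniform ergodicity, a name which today denotes a much stronger property. Condition (\ref{C}) holds for all strongly mixing chains, for all positive Harris recurrent chains, and whenever $I-Q$ is invertible on $\mathbb L_0^2(\pi)$. For aperiodic chains it is known to be equivalent to (\ref{alpha}) (see Rosenblatt, 1972, and Bradley, 2005, Section 3.1), a fact we shall not use.

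Our main result is the following.

\begin{theorem}
\label{Main}Assume (\ref{C}). For every measurable $f$ there is a random variable $Y$ such that
\begin{equation}
\lim_{t\to0}\ \sup_{n\ge1}\big|Ee^{itS_n}-(Ee^{itY})^n\big|=0. \label{iid}
\end{equation}
Moreover, $\sup_nE|E(e^{itS_n}|\xi_0)-(Ee^{itY})^n|\to0$ as $t\to0$.
\end{theorem}

L\'evy's continuity theorem gives at once:

\begin{corollary}
\label{CorLaws}Assume (\ref{C}) and let $T_n$ be the sum of $n$ independent copies of $Y$. For any positive integers $n_j$, real numbers $a_j$ and $b_j\to\infty$, the sequence $(S_{n_j}-a_j)/b_j$ converges in distribution if and only if $(T_{n_j}-a_j)/b_j$ does, and the limits are the same.
\end{corollary}

Thus the classical theory of domains of attraction and of partial attraction applies to $S_n$, with the same norming and centering constants as for $T_n$. Asymptotic representations of dependent sums by independent variables were considered by Jakubowski (1991). Here a single law serves all scales, and no limit theorem is assumed in advance. As far as we know, Theorem \ref{Main} is new even for countable chains, where Doeblin's decomposition has a random number of terms which depends on the terms themselves.

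To treat the normalization $\sqrt n$ we need a substitute for an atom. For $\pi(A)>0$ let $\pi_A=\pi(\cdot|A)$, $P_A=P(\cdot|\xi_0\in A)$ and $\tau=\inf\{n\ge1:\xi_n\in A\}$. We call $A$ a \emph{Poincar\'e set} for $f$ if there are finite constants $C$ and $K$ such that, for all bounded measurable $u$,
\begin{equation}
\int_A|u-\pi_A(u)|^2d\pi\le C\,E\big(|u(\xi_1)-u(\xi_0)|^2;\,|X_1|\le K\big). \label{LP}
\end{equation}
Under (\ref{C}) such sets exist for every $f$ (Lemma \ref{LPoin}).

\begin{theorem}
\label{ThCLT}Assume (\ref{C}), let $f$ be measurable and let $A$ be a Poincar\'e set for $f$. The following statements are equivalent.\newline
(a) $\limsup_{n\to\infty}\sup_{a\in\mathbb R}P(|S_n-a|\le\sqrt n)>0$.\newline
(b) There are a constant $\mu$ and a measurable function $g$ such that
\begin{equation}
X_k=\mu+D_k+g(\xi_{k-1})-g(\xi_k),\qquad E(D_1^2)<\infty,\quad E(D_1|\xi_0)=0. \label{dec}
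\end{equation}
(c) $(S_n-n\mu)/\sqrt n\Rightarrow N(0,\sigma^2)$ for some $\mu$ and some $\sigma^2\ge0$.\newline
(d) For some $\mu$, the variable $S_\tau-\mu\tau$ is square integrable and centered under $P_A$.\newline
When they hold, $\mu$ is the same throughout and $\sigma^2=E(D_1^2)$.
\end{theorem}

So Gordin's decomposition, with a transfer function that is only measurable, is necessary for the CLT. There are exactly three possibilities: $S_n-n\mu$ is stochastically bounded, or it satisfies a nondegenerate CLT, or $S_n$ is spread over a range much larger than $\sqrt n$. In particular Problem \ref{P1} has a positive answer.

\begin{corollary}
\label{CorCLT}Assume (\ref{C}). If $S_n/\sqrt n$ is stochastically bounded along some subsequence, then (\ref{CLT}) holds, with $\sigma^2\le\liminf_nE(S_n^2)/n$.
\end{corollary}

For these chains, therefore, (\ref{two}) gives asymptotic normality without random centering, and so does the much weaker condition $\liminf_nE|S_n|/\sqrt n<\infty$. We do not assert equality in the bound for $\sigma^2$, and we do not study (\ref{two}) for chains outside the class (\ref{C}).

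The next theorem completes the solution of Problem \ref{P2}: condition (\ref{C}) is necessary in Theorem \ref{Main} and in both corollaries.

\begin{theorem}
\label{Conv}If (\ref{C}) fails, there is a measurable $f$ such that $S_n/\sqrt n$ tends to $0$ in probability along a subsequence but is not stochastically bounded. For this $f$, no variable $Y$ satisfies (\ref{iid}) or the conclusion of Corollary \ref{CorLaws}.
\end{theorem}

Finally we solve Problem \ref{P3}. No mixing condition is assumed here. Write $S_n(h)=\sum_{k=0}^{n-1}h(\xi_k)$.

\begin{theorem}
\label{Global}Let $2\le p\le\infty$ and $1/p+1/q=1$. For any stationary ergodic Markov chain the following are equivalent.\newline
(a) $S_n(h)/\sqrt n$ is stochastically bounded for every $h\in\mathbb L_0^p(\pi)$.\newline
(b) $S_n(h)$ satisfies (\ref{CLT}) for every $h\in\mathbb L_0^p(\pi)$.\newline
(c) Every $h\in\mathbb L_0^p(\pi)$ has the form $g-Qg$ with $g\in\mathbb L^q(\pi)$.\newline
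In particular, the CLT holds for all of $\mathbb L_0^2(\pi)$ if and only if $I-Q$ is invertible on this space.
\end{theorem}

\begin{remark}
Random centering may remove the whole sum even for a strongly mixing chain. Let the free group $F_2$ act by shifts on $[0,1]^{F_2}$, with the product of Lebesgue measures. At each step apply one of the two generators or their inverses, chosen uniformly. The norm of $Q$ on $\mathbb L_0^2(\pi)$ is less than one, so (\ref{alpha}) holds. If $X_k$ is the exponent of the first generator in step $k$, then $S_n=E(S_n|\xi_0,\xi_n)$, because the action is essentially free.

A tower over this chain, with an integrable unbounded height function, still satisfies (\ref{C}) by Lemma \ref{LC}(iii). It is neither Harris recurrent nor reversible, and it has no spectral gap. On the other hand, reversibility does not imply (\ref{C}), so our results do not contain the Kipnis--Varadhan theorem.
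\end{remark}

\section{Proofs}

We use two standard facts about return times. If $\pi(A)>0$, then $\tau<\infty$ almost surely and $\xi_\tau$ has law $\pi_A$ under $P_A$. Hence $Q_Au(x)=E_xu(\xi_\tau)$ is a Markov operator on $A$ which preserves $\pi_A$. Also, for measurable $F\ge0$, Kac's formula states that
\begin{equation}
EF(\xi_0,\xi_1)=\pi(A)\,E_A\sum_{k=1}^{\tau}F(\xi_{k-1},\xi_k). \label{Kac}
\end{equation}
In particular $E_A\tau=1/\pi(A)$. Relations between functions on $S$ are understood $\pi$-almost everywhere.

\bigskip

\textbf{Proof of Theorem \ref{Main}}

\bigskip

By Lemmas \ref{LPoin} and \ref{LReg} we can fix a Poincar\'e set $A$ such that
\begin{equation}
\varepsilon(R):=\operatorname*{ess\,sup}_{x\in A}P_x(|S_\tau|+\tau>R)\to0\quad\text{as }R\to\infty. \label{reg}
\end{equation}
Let $\nu$ be the finite measure which Lemma \ref{LLaw} associates with the pair $(S_\tau,\tau)$ under $P_A$. As in that lemma, write
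\[
\Psi(t)=\int(1-e^{ity})\,\nu(dy)=\gamma-i\theta,\qquad\zeta=\exp(itS_\tau-i\theta\tau),
\]
where the real numbers $\gamma=\gamma(t)$ and $\theta=\theta(t)$ tend to $0$ with $t$.

\bigskip

\textbf{1. Removing the conditioning}

\bigskip

The function $u(x)=E_xe^{itS_n}$ satisfies $Qu(x)=E_xe^{it(S_{n+1}-X_1)}$. Therefore $\|u-Qu\|_1\le2E|e^{itX_1}-1|$, and Lemma \ref{LC}(ii) gives
\begin{equation}
\lim_{t\to0}\sup_nE\big|E(e^{itS_n}|\xi_0)-Ee^{itS_n}\big|=0. \label{cond}
\end{equation}
It is thus enough to prove (\ref{iid}).

\bigskip

\textbf{2. The case $\int y^2d\nu=\infty$}

\bigskip

We prove (\ref{iid}) for the compound Poisson variable $Y$ with characteristic function $e^{-\Psi}$. In this step $o(\cdot)$ and $O(\cdot)$ refer to $t\to0$, $t\ne0$, and are uniform in $n$. By Lemma \ref{LLaw},
\begin{equation}
t^2+\theta^2=o(\gamma),\qquad\pi(A)E_A(1-\zeta)=\gamma+o(\gamma). \label{input}
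\end{equation}
Since $|\zeta|=1$, we also have $E_A|1-\zeta|^2=2\operatorname{Re}E_A(1-\zeta)=O(\gamma)$.

Let $e_t=\exp(itX_1-i\theta)$ and define two contractions of $\mathbb L^\infty(\pi)$ by
\[
Q_tu(\xi_0)=E(e_tu(\xi_1)|\xi_0),\qquad Q_t'v(\xi_1)=E(e_tv(\xi_0)|\xi_1).
\]
They satisfy $\pi(vQ_tu)=\pi(uQ_t'v)$. We shall pair a function of the future with a function of the past.

For the future, put $\varphi(x)=E_x\zeta$ and $\chi=1_A+1_{A^c}\varphi$. The Markov property gives $Q_t\chi=\varphi$, that is,
\begin{equation}
\chi-Q_t\chi=1_A(1-\varphi). \label{eig}
\end{equation}
By dominated convergence $\|\chi-1\|_1=o(1)$. For $x\in A$, by (\ref{reg}) and the Cauchy--Schwarz inequality,
\[
|1-\varphi(x)|\le R(|t|+|\theta|)+\big(\varepsilon(R)E_x|1-\zeta|^2\big)^{1/2}.
\]
Square, integrate over $A$ and divide by $\gamma$. Letting first $t\to0$ and then $R\to\infty$, we find
\begin{equation}
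\int_A|1-\varphi|^2d\pi=o(\gamma). \label{future}
\end{equation}

For the past, put $r=e^{-\gamma}$ and
\[
w=(1-r)\sum_{k=0}^{n-1}r^{n-1-k}(Q_t')^k1 .
\]
Then $|w|\le1$, and summation by parts gives $|w-Q_t'w|\le2(1-r)\le2\gamma$. Consequently
\[
E|w(\xi_1)-e_tw(\xi_0)|^2=2\operatorname{Re}\pi\big(\overline w\,(w-Q_t'w)\big)\le4\gamma .
\]
We use this bound twice. First, it gives
\[
\|w-Qw\|_1\le E|w(\xi_1)-w(\xi_0)|\le2\sqrt\gamma+E|e_t-1|=o(1).
\]
By Lemma \ref{LC}(ii), $\|w-\pi(w)\|_1=o(1)$, and so
\begin{equation}
\pi(w\chi)=\pi_A(w)+o(1). \label{flat}
\end{equation}
Second, on the event $|X_1|\le K$ we have $|e_t-1|^2\le(K|t|+|\theta|)^2=o(\gamma)$. Hence (\ref{LP}) yields
\begin{equation}
\int_A|w-\pi_A(w)|^2d\pi=O(\gamma). \label{past}
\end{equation}
From (\ref{future}), (\ref{past}), the Cauchy--Schwarz inequality and (\ref{input}),
\begin{equation}
\int_Aw(1-\varphi)\,d\pi=\pi_A(w)\int_A(1-\varphi)\,d\pi+o(\gamma)=\gamma\,\pi_A(w)+o(\gamma). \label{pair}
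\end{equation}

Now let $v_k=\pi(Q_t^k\chi)$. A telescoping sum and (\ref{eig}) give
\begin{align*}
v_n-r^nv_0&=\sum_{k=0}^{n-1}r^{n-1-k}(v_{k+1}-rv_k)=\frac{\pi\big(w(Q_t\chi-r\chi)\big)}{1-r}\\
&=\pi(w\chi)-\frac1{1-r}\int_Aw(1-\varphi)\,d\pi .
\end{align*}
Since $\gamma/(1-r)\to1$, this is $o(1)$ by (\ref{flat}) and (\ref{pair}). Finally, for every $k\ge0$,
\[
|v_k-e^{-ik\theta}Ee^{itS_k}|\le\|\chi-1\|_1 .
\]
Hence $Ee^{itS_n}=e^{in\theta}r^n+o(1)=e^{-n\Psi(t)}+o(1)$, which is (\ref{iid}).

\bigskip

\textbf{3. The case $\int y^2d\nu<\infty$: the excursion sum}

\bigskip

Now $\gamma=O(t^2)$ and $\theta/t\to\mu:=\int y\,d\nu$. By Lemma \ref{LLaw}(a), both $E_A(1-\zeta)$ and $E_A|1-\zeta|^2$ are $O(t^2)$. So the variables $(\zeta-1)/(it)$ are bounded in $\mathbb L^2(P_A)$, their means tend to $0$, and they converge pointwise to $S_\tau-\mu\tau$. It follows that $S_\tau-\mu\tau$ is square integrable and centered under $P_A$.

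\bigskip

\textbf{4. From the excursion sum to a martingale}

\bigskip

We show that this property of $S_\tau-\mu\tau$ implies (\ref{dec}). The argument is valid for any Poincar\'e set $A$. By Lemma \ref{LReg}(a) there is $u\in\mathbb L_0^2(\pi_A)$ with
\[
u(x)-Q_Au(x)=E_x(S_\tau-\mu\tau),\qquad x\in A.
\]
The variable $H=S_\tau-\mu\tau+u(\xi_\tau)$ belongs to $\mathbb L^2(P_A)$. On the event $\tau>k$ it equals $S_k-k\mu$ plus the same functional $H$ of the shifted path $(\xi_k,\xi_{k+1},\dots)$. Hence $E_{\xi_k}|H|<\infty$, $P_A$-almost surely on this event. By (\ref{Kac}), $E_x|H|<\infty$ for almost every $x\in S$.

Define $g(x)=E_xH$, and note that $g=u$ on $A$. Put
\[
D_k=X_k-\mu+g(\xi_k)-g(\xi_{k-1}),\qquad M_n=D_1+\dots+D_n .
\]
Considering separately the events $\tau>k$ and $\tau\le k$, we get, for almost every $x$,
\[
E_x(H|\xi_0,\dots,\xi_k)=g(x)+M_{k\wedge\tau}.
\]
The case $k=1$ shows that $E_xD_1=0$. Orthogonality of martingale increments under $P_A$, together with (\ref{Kac}), gives
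\[
E(D_1^2)=\pi(A)E_A\sum_{k=1}^\tau D_k^2\le\pi(A)E_A(H^2)<\infty .
\]
This proves (\ref{dec}).

\bigskip

\textbf{5. The normal approximation}

\bigskip

It remains to deduce (\ref{iid}) from (\ref{dec}), with $Y$ of law $N(\mu,\sigma^2)$ and $\sigma^2=E(D_1^2)$. We have
\[
|Ee^{it(S_n-n\mu)}-Ee^{itM_n}|\le2E|e^{itg(\xi_0)}-1|,
\]
which tends to $0$ with $t$. So it suffices to show that
\[
Ee^{it_jM_{n_j}}-e^{-\sigma^2n_jt_j^2/2}\to0
\]
whenever $0\ne t_j\to0$ and $n_jt_j^2\to s\in[0,\infty]$. This is clear if $\sigma=0$ or $s=0$. For $0<s<\infty$ it follows from $M_n/\sqrt n\Rightarrow N(0,\sigma^2)$, which is the CLT for stationary ergodic square integrable martingale differences (Billingsley, 1961).

Let $s=\infty$ and $\sigma>0$. Fix $R>0$ and put $m_j=\lfloor R/t_j^2\rfloor$, so that $m_j\le n_j$ for large $j$. Use the Markov property at time $n_j-m_j$, and then (\ref{cond}) for the additive functional $M_n$. This gives
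\[
|Ee^{it_jM_{n_j}}|\le E|E(e^{it_jM_{m_j}}|\xi_0)|\to e^{-\sigma^2R/2}.
\]
Since $R$ is arbitrary, the proof is complete. $\square$

\bigskip

\textbf{Proof of Theorem \ref{ThCLT} and Corollary \ref{CorCLT}}

\bigskip

The martingale CLT shows that (b) implies (c), with $\sigma^2=E(D_1^2)$. Clearly (c) implies (a). By Step 4, (d) implies (b).

Assume (a) and let $\nu$ be as in the preceding proof. Esseen's (1966) inequality states that
\[
\sup_aP(|Z-a|\le1)\le c\int_{-1}^1|Ee^{isZ}|\,ds
\]
for every random variable $Z$, with an absolute constant $c$. If $\int y^2d\nu=\infty$, then $\gamma(t)/t^2\to\infty$, and Step 2 would give
\[
\sup_aP(|S_n-a|\le\sqrt n)\le c\int_{-1}^1e^{-n\gamma(s/\sqrt n)}ds+o(1)\to0 .
\]
Hence $\int y^2d\nu<\infty$, and (b) follows from Steps 3 and 4.

We now show that (b) implies (d). The variable $g(\xi_1)-g(\xi_0)=D_1+\mu-X_1$ is square integrable on the event $|X_1|\le K$. Apply (\ref{LP}) to the truncations $(g\wedge N)\vee(-N)$. By Fatou's lemma $g(x)-g(y)$ is square integrable for $\pi_A\otimes\pi_A$, so $g\in\mathbb L^2(\pi_A)$. By (\ref{Kac}), the martingale $(M_{k\wedge\tau})_k$ is bounded in $\mathbb L^2(P_A)$. Therefore
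\begin{equation}
S_\tau-\mu\tau=M_\tau+g(\xi_0)-g(\xi_\tau) \label{exc}
\end{equation}
is square integrable and centered under $P_A$.

Under the hypothesis of the corollary there is an integer $R$ such that $P(|S_n|\le R\sqrt n)\ge1/2$ for infinitely many $n$. Dividing this interval into $R$ equal parts gives (a), and hence (c). The same hypothesis forces $\mu=0$. The bound on $\sigma^2$ follows from Fatou's lemma. $\square$

\bigskip

\textbf{Proof of Theorem \ref{Conv}}

\bigskip

We add up coboundaries of almost invariant sets, a device familiar from the study of cocycles (see Schmidt, 1980). Write
\[
\partial(B)=P\big(1_B(\xi_0)\ne1_B(\xi_1)\big).
\]
By Lemma \ref{LC} there are $c>0$ and sets $B$ with $\pi(B)\pi(B^c)\ge c$ and $\partial(B)$ arbitrarily small. For each such set, ergodicity shows that the Ces\`aro means of $P(1_B(\xi_0)\ne1_B(\xi_n))$ converge to $2\pi(B)\pi(B^c)\ge2c$.

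Put $m_0=1$. For $j\ge1$ choose successively a set $B_j$, an integer $n_j>m_{j-1}$, a number $a_j$ and an integer $m_j>n_j$ such that
\begin{gather*}
\partial(B_j)\le\frac{2^{-j}}{m_{j-1}},\qquad P\big(1_{B_j}(\xi_0)\ne1_{B_j}(\xi_{n_j})\big)\ge c,\\
a_j=j\sqrt{n_j}+\sum_{l<j}a_l,\qquad\sqrt{m_j}\ge j\sum_{l\le j}a_l .
\end{gather*}
Let $f(x,y)=\sum_ja_j(1_{B_j}(y)-1_{B_j}(x))$ when finitely many terms are nonzero, and $f(x,y)=0$ otherwise. By the Borel--Cantelli lemma, almost surely
\[
S_n=\sum_la_l\big(1_{B_l}(\xi_n)-1_{B_l}(\xi_0)\big).
\]
For $n\le m_j$, the terms with $l>j$ all vanish outside an event of probability at most $m_j\sum_{l>j}\partial(B_l)\le2^{-j}$. Thus
\[
P\big(|S_{m_j}|>\sqrt{m_j}/j\big)\le2^{-j},\qquad P\big(|S_{n_j}|\ge j\sqrt{n_j}\big)\ge c-2^{-j}.
\]
This proves the first assertion.

Suppose that $Y$ satisfied the conclusion of Corollary \ref{CorLaws}, which is implied by (\ref{iid}). Then $T_{m_j}/\sqrt{m_j}\to0$ in probability. A nondegenerate $Y$ has $|Ee^{itY}|\le1-c't^2$ near $0$ for some $c'>0$, so $Y$ must be a constant, and the constant must be $0$. But then $S_n/\sqrt n\to0$ in probability, a contradiction. $\square$

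\bigskip

\textbf{Proof of Theorem \ref{Global}}

\bigskip

Clearly (b) implies (a). If $h=g-Qg$ as in (c), then $\sum_{k=1}^mQ^kh=Qg-Q^{m+1}g$. Hence $E(S_n(h)^2)\le n(\|h\|_2^2+4\|h\|_p\|g\|_q)$, and (c) also implies (a).

Assume (a). The maps $h\mapsto S_n(h)/\sqrt n$ are linear and continuous from the Banach space $\mathbb L_0^\infty(\pi)$ to the space of random variables with convergence in probability. They are pointwise bounded, so they are equicontinuous by the Banach--Steinhaus theorem (Rudin, 1991, Theorem 2.6). Hence $S_n(1_B-\pi(B))/n\to0$ in probability, uniformly in $B$. These variables are bounded by one, so the convergence also holds in mean, uniformly in $B$. Conditioning on $\xi_0$ gives (\ref{C}), and (b) follows from Corollary \ref{CorCLT}.

To obtain (c), fix a Poincar\'e set $A$ for the function $f=0$. For $h\in\mathbb L_0^p(\pi)$, Theorem \ref{ThCLT} gives
\[
h(\xi_0)=D_1+g(\xi_0)-g(\xi_1).
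\]
Here $g(\xi_1)-g(\xi_0)$ is square integrable. The argument leading to (\ref{exc}) therefore shows that $g\in\mathbb L^2(\pi_A)$ and $S_\tau(h)\in\mathbb L^2(P_A)$. For $h=1_A-\pi(A)$ we have $S_\tau(h)=1-\pi(A)\tau$ under $P_A$, so $\tau\in\mathbb L^2(P_A)$. It follows that $S_\tau(|v|)\in\mathbb L^2(P_A)$ for every $v\in\mathbb L^p(\pi)$.

Return to a general $h$ and its transfer function $g$. Since $g(\xi_k)=g(\xi_0)+M_k-S_k(h)$, we have
\[
G:=\max_{0\le k<\tau}|g(\xi_k)|\le|g(\xi_0)|+\sup_k|M_{k\wedge\tau}|+S_\tau(|h|).
\]
By Doob's inequality $G\in\mathbb L^2(P_A)$. Now (\ref{Kac}) gives
\[
\pi(|vg|)\le\pi(A)E_A\big(G\,S_\tau(|v|)\big)<\infty\quad\text{for every }v\in\mathbb L^p(\pi),
\]
so $g\in\mathbb L^q(\pi)$. Conditioning the decomposition on $\xi_0$ yields $h=g-Qg$.

For $p=2$, statement (c) says that $I-Q$ maps $\mathbb L_0^2(\pi)$ onto itself. It is injective there by ergodicity, which proves the last assertion. $\square$

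\section{Auxiliary results}

The first lemma says that (\ref{C}) is the absence of nontrivial almost invariant sets. For group actions this property is called strong ergodicity (Schmidt, 1980). For semigroups it corresponds to the weak Poincar\'e inequalities of R\"ockner and Wang (2001). We shall use the identity
\begin{equation}
E|u(\xi_1)-u(\xi_0)|^2=2\pi\big(u(u-Qu)\big), \label{energy}
\end{equation}
valid for real $u\in\mathbb L^2(\pi)$.

\begin{lemma}
\label{LC}The following are equivalent.\newline
(i) Condition (\ref{C}) holds.\newline
(ii) If $u_j$ are complex functions with $|u_j|\le1$ and $\|u_j-Qu_j\|_1\to0$, then $\|u_j-\pi(u_j)\|_1\to0$.\newline
(iii) If $\partial(B_j)\to0$, then $\pi(B_j)\pi(B_j^c)\to0$.
\end{lemma}

Proof. Let $\alpha_n$ be the supremum in (\ref{C}). If $|u|\le1$, the positive and negative parts of $\operatorname{Re}u$ and $\operatorname{Im}u$ are averages of indicators. Since $\|u-Q^ku\|_1\le k\|u-Qu\|_1$, we get
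\[
\|u-\pi(u)\|_1\le4\alpha_n+n\|u-Qu\|_1 .
\]
So (i) implies (ii). Taking $u_j=1_{B_j}$ shows that (ii) implies (iii).

Under (iii), for each $\varepsilon>0$ there is $C_\varepsilon$ such that $\pi(B)\pi(B^c)\le\varepsilon+C_\varepsilon\partial(B)$ for all $B$. Integrating over the level sets of a function $u$ with values in $[0,1]$ gives
\[
\|u-\pi(u)\|_1\le2\varepsilon+2C_\varepsilon E|u(\xi_1)-u(\xi_0)|.
\]
For $u=n^{-1}\sum_{k=0}^{n-1}Q^k1_B$ we have $|u-Qu|\le1/n$. By (\ref{energy}), $\alpha_n\le2\varepsilon+2C_\varepsilon\sqrt{2/n}$, and (i) follows. $\square$

\bigskip

The next lemma makes this property quantitative on a smaller set. The passage from strong ergodicity to a local spectral gap is known for group actions (Boutonnet et al., 2017). We adapt the argument of removing a maximal set with small boundary, as in Li et al.\ (2023), and conclude with Cheeger's inequality.

\begin{lemma}
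\label{LPoin}Under (\ref{C}), every measurable $f$ has a Poincar\'e set. Any subset of positive measure of a Poincar\'e set is a Poincar\'e set.
\end{lemma}

Proof. The second statement holds because the left side of (\ref{LP}) equals $\inf_c\int_A|u-c|^2d\pi$.

By Lemma \ref{LC} there is $\delta>0$ such that $\partial(B)\ge2\delta$ whenever $1/4\le\pi(B)\le3/4$. Choose $K$ with $P(|X_1|>K)\le\delta$. Define a symmetric measure on $S\times S$ by
\[
m(\cdot)=P\big((\xi_0,\xi_1)\in\cdot\,,\ |X_1|\le K\big)+P\big((\xi_1,\xi_0)\in\cdot\,,\ |X_1|\le K\big).
\]
Its marginals are at most $2\pi$, and
\begin{equation}
m(B\times B^c)\ge\delta\quad\text{if }1/4\le\pi(B)\le3/4. \label{mid}
\end{equation}
Call $B$ thin if $\pi(B)\le1/4$ and $m(B\times B^c)\le\delta\pi(B)$. The empty set is thin, and so is the union of an increasing sequence of thin sets. By exhaustion there is a thin set $F$ which is not contained in a thin set of larger measure. Let $A=F^c$. We claim that
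\begin{equation}
m\big(B\times(A\setminus B)\big)\ge\delta\pi(B)\quad\text{if }B\subset A,\ \pi(B)\le1/2. \label{iso}
\end{equation}
If this fails for some $B$, then $\pi(B)>0$ and $F'=F\cup B$ satisfies
\[
m\big(F'\times(F')^c\big)\le m(F\times F^c)+m\big(B\times(A\setminus B)\big)\le\delta\pi(F')<\delta .
\]
As $\pi(F')\le3/4$, inequality (\ref{mid}) forces $\pi(F')<1/4$. So $F'$ is thin, contrary to the choice of $F$.

It suffices to prove (\ref{LP}) for real $u$. Let $c$ be a median of $u$ under $\pi_A$, and let $v$ be the positive or the negative part of $u-c$. Apply (\ref{iso}) to the sets $A\cap\{v^2>s\}$, integrate in $s>0$ and use the Cauchy--Schwarz inequality:
\begin{align*}
\delta\int_Av^2d\pi&\le\frac12\int_{A\times A}|v(x)^2-v(y)^2|\,dm\\
&\le\frac12\Big(\int|u(x)-u(y)|^2dm\Big)^{1/2}\Big(8\int_Av^2d\pi\Big)^{1/2}.
\end{align*}
Adding the resulting bounds for the two parts gives (\ref{LP}) with $C=8/\delta^2$. $\square$

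\bigskip

We now produce a set whose excursions are tight uniformly in the starting point. For Harris chains such sets come from drift conditions toward a small set (Meyn and Tweedie, 1993). Here the drift function is built from the Poincar\'e inequality.

\begin{lemma}
\label{LReg}Let $A_0$ be a Poincar\'e set for $f$.\newline
(a) The operator $L=(I+Q_{A_0})/2$ has norm $\rho<1$ on $\mathbb L_0^2(\pi_{A_0})$. In particular $I-Q_{A_0}$ is invertible on this space.\newline
(b) There is a set $A\subset A_0$ of positive measure which satisfies (\ref{reg}).
\end{lemma}

Proof. Let $\tau_0$ be the return time to $A_0$. In this proof, norms and scalar products are those of $\mathbb L^2(\pi_{A_0})$.

(a) Take a real bounded $u\in\mathbb L_0^2(\pi_{A_0})$. Extend it to $S$ by setting $u(x)=E_xu(\xi_{\tau_0})$ for $x\notin A_0$. Then $u-Qu=1_{A_0}(u-Q_{A_0}u)$. By (\ref{LP}) and (\ref{energy}), $\|u\|^2\le2C\langle u,u-Q_{A_0}u\rangle$. Therefore
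\[
\|Lu\|^2\le\frac12\|u\|^2+\frac12\langle u,Q_{A_0}u\rangle\le\Big(1-\frac1{4C}\Big)\|u\|^2,
\]
and (a) follows by density.

(b) Choose an increasing, concave, unbounded function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, growing so slowly that $\omega(|S_{\tau_0}|+\tau_0)\in\mathbb L^2(P_{A_0})$. Define functions on $A_0$ by
\[
\ell_0(x)=E_x\omega(|S_{\tau_0}|+\tau_0),\qquad\ell_{k+1}=\big(L\ell_k-\pi_{A_0}(\ell_k)\big)_+ .
\]
By (a), $\|\ell_k\|\le\rho^k\|\ell_0\|$. Fix $\lambda\in(\rho,1)$. Then $V=\sum_{k\ge0}\lambda^{-k}\ell_k$ is square integrable, and $V\ge\ell_0$. Put $\beta=\pi_{A_0}(V)$. From $L\ell_k\le\ell_{k+1}+\pi_{A_0}(\ell_k)$ we obtain $LV\le\lambda V+\beta$, that is,
\[
Q_{A_0}V\le V-2(1-\lambda)V+2\beta .
\]
Take $b\ge2\beta/(1-\lambda)$ so large that $A=\{x\in A_0:V(x)\le b\}$ has positive measure. Then
\begin{equation}
Q_{A_0}V\le V-(1-\lambda)\ell_0+2\beta1_A. \label{drift}
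\end{equation}
Let $\eta_0=\xi_0,\eta_1,\dots$ be the successive positions of the chain in $A_0$, and let $N=\inf\{k\ge1:\eta_k\in A\}$. Evaluate (\ref{drift}) at $\eta_k$ on the event $k<N$, take expectations and sum over $k$. For almost every $x\in A$ this gives
\[
(1-\lambda)E_x\sum_{k=0}^{N-1}\ell_0(\eta_k)\le V(x)+2\beta\le b+2\beta .
\]
The path up to the return time $\tau$ to $A$ consists of $N$ excursions from $A_0$. Since $\omega$ is increasing and subadditive, the strong Markov property yields
\[
E_x\omega(|S_\tau|+\tau)\le E_x\sum_{k=0}^{N-1}\ell_0(\eta_k)\le\frac{b+2\beta}{1-\lambda}.
\]
Markov's inequality now gives (\ref{reg}). $\square$

\bigskip

The last lemma does not involve the chain. It converts a reward $Z$, collected during a random time $\tau$, into a law per unit of time. The idea is to subtract from each reward an independent copy of what the smaller excursions would have produced in the same time.

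\begin{lemma}
\label{LLaw}Let $Z$ be a real random variable and $\tau$ a positive integer valued random variable with $E\tau<\infty$. There is a finite measure $\nu$ on $\mathbb R$ with the following properties, where
\[
\Psi(t)=\int(1-e^{ity})\,\nu(dy)=\gamma(t)-i\theta(t),\qquad\zeta=\exp(itZ-i\theta(t)\tau),
\]
and $\gamma,\theta$ are real.\newline
(a) $|E(1-\zeta)|\le C\gamma(t)$ for some constant $C$ and all $t$.\newline
(b) If $\int y^2d\nu=\infty$, then, as $t\to0$,
\[
t^2+\theta(t)^2=o(\gamma(t))\quad\text{and}\quad E(1-\zeta)=\gamma(t)\big(E\tau+o(1)\big).
\]
\end{lemma}

Proof. Choose $R_j\uparrow\infty$ with $P(|Z|>R_j)\le2^{-j}$, and set
\[
J=\max\big(\tau,\ \min\{j\ge1:|Z|\le R_j\}\big).
\]
Then $J\ge\tau$, $EJ<\infty$, and $Z$ is bounded on each event $J=j$. Let $j_0$ be the smallest value which $J$ takes with positive probability. For $j\ge j_0$ put $c_j=1/E(\tau;J\le j)$, a nonincreasing sequence.

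Starting from $\nu_{j_0}=0$, define
\[
\nu_{j+1}(\cdot)=\nu_j(\cdot)+c_jP(Z-N_j\in\cdot\,,\ J=j),
\]
where, given $(Z,\tau)$, the variable $N_j$ is compound Poisson with jump measure $\tau\nu_j$. By induction each $\nu_j$ is finite and has a finite second moment. Let $\nu$ be the increasing limit of the $\nu_j$. By Markov's inequality,
\[
(\nu-\nu_j)(\mathbb R)\le c_{j_0}P(J\ge j)\le C_1/j,\qquad C_1=c_{j_0}EJ .
\]
Define $\Psi_j=\gamma_j-i\theta_j$ from $\nu_j$ in the same way as $\Psi$ from $\nu$. The Cauchy--Schwarz inequality and $\sin^2x\le2(1-\cos x)$ give
\begin{equation}
0\le\gamma_j\le\gamma,\qquad(\theta-\theta_j)^2\le2C_1\gamma/j. \label{dom}
\end{equation}

Put $z=\exp(itZ-\tau\overline{\Psi_J})$. By construction $\Psi_{l+1}-\Psi_l=c_lE(1-z;J=l)$. Changing the order of summation and using the definition of $c_l$, we get
\begin{equation}
E\big(\tau(\Psi-\Psi_J)\big)=\sum_{j\ge j_0}E(\tau;J=j)\sum_{l\ge j}c_lE(1-z;J=l)=E(1-z). \label{id}
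\end{equation}
Let $U=\tau\gamma_J$, $W=\tau(\theta-\theta_J)$ and $\kappa=E(1-\zeta)$. Then $z=\zeta e^{iW-U}$, and (\ref{id}) reads $E(1-z)=\gamma E\tau-EU-iEW$. Hence
\[
\kappa-\gamma E\tau=-EU+E(z-\zeta-iW).
\]
We have $|z-\zeta-iW|\le U+W^2/2+|W||1-\zeta|$ and $E|1-\zeta|^2\le2|\kappa|$. Therefore
\begin{equation}
|\kappa-\gamma E\tau|\le2EU+\tfrac12E(W^2)+\big(2|\kappa|E(W^2)\big)^{1/2}. \label{kappa}
\end{equation}
By (\ref{dom}) and $\tau\le J$,
\begin{equation}
0\le U\le\gamma\tau,\qquad W^2\le2C_1\gamma\tau. \label{UW}
\end{equation}
The last term in (\ref{kappa}) is at most $|\kappa|/2+E(W^2)$, so (a) follows.

Suppose that $\int y^2d\nu=\infty$. Then $\gamma/t^2\to\infty$ by Fatou's lemma. For every $R>0$,
\[
|\theta|\le|t|R\,\nu(\mathbb R)+\big(2\gamma\,\nu(|y|>R)\big)^{1/2},
\]
so $\theta^2=o(\gamma)$. For fixed $j$ we have $\gamma_j+\theta_j^2=O(t^2)=o(\gamma)$. Thus $U/\gamma$ and $W^2/\gamma$ tend to $0$ pointwise as $t\to0$. By (\ref{UW}) and dominated convergence, $EU+E(W^2)=o(\gamma)$. Together with (a) and (\ref{kappa}), this proves (b). $\square$

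\begin{remark}
Suppose that $E(Z^2)=\infty$ and $E\sin(tZ)=O(E(1-\cos tZ))$ as $t\to0$. Then (b) also holds for the simpler measure $\nu=P(Z\in\cdot)/E\tau$, because
\[
E(1-\zeta)=\Psi E\tau+E\big(e^{itZ}(1-e^{-i\theta\tau})\big)=\gamma E\tau+o(\theta)
\]
and $\theta=O(\gamma)$. Step 2 of the proof of Theorem \ref{Main} uses only (b). So, when $Z=S_\tau$ satisfies these conditions for a Poincar\'e set with property (\ref{reg}), $Y$ may be taken compound Poisson with jump measure $\pi(A)P_A(S_\tau\in\cdot)$.
\end{remark}

\end{document}
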